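\documentclass[10pt,aps,prd,twocolumn,nofootinbib]{revtex4-2}
\usepackage{amssymb,amsmath,bm,booktabs}
\usepackage[colorlinks=true]{hyperref}

\begin{document}

\title{Few halos to hide in:\\ solar neutrino limits on the thermal Higgsino without a halo model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A thermal Higgsino of mass 1.08~TeV has been proposed as the origin of the 248~keV nuclear recoil seen by LUX-ZEPLIN (LZ). Solar neutrino searches disfavor it, but the existing limits on its mass splitting $\delta$, of which the strongest is 592~keV, assume a Maxwellian halo. We derive an analytic lower bound on the solar capture rate at every incident speed below 400~km/s. With the ten-year IceCube limit, a local density of 0.4~GeV/cm$^3$ and the usual capture--annihilation equilibrium, it excludes $200\le\delta/{\rm keV}\le585$ for \emph{every} velocity distribution whose median speed relative to the Sun is below 400~km/s. If only 12\% of the dark matter is this slow, as is true of any isotropic bound halo, the exclusion still reaches 550~keV. For the standard halo it reaches 600~keV. At the larger splittings that survive, the LZ event requires a particle faster than 950~km/s, whatever the xenon form factor.
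\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

The event LZ230616, a nuclear recoil of $248\pm23\,({\rm stat})\pm23\,({\rm sys})$~keV~\cite{LZ}, has drawn attention to dark matter (DM) that scatters endothermically. The thermal Higgsino is an economical example~\cite{Fan,Freese1,Wu}. Freeze-out fixes its mass at $m_\chi=1.08$~TeV and $Z$ exchange fixes its cross section, leaving only the splitting $\delta$ between its neutral states. The event points to $\delta\simeq340$--$380$~keV in the Standard Halo Model (SHM). The fit moves to about $485$--$515$~keV if the Large Magellanic Cloud (LMC) supplies a fast tail~\cite{Fan,Langhoff,Freese2}.

The same interaction traps Higgsinos in the Sun, where they annihilate to $W^+W^-$ and $ZZ$ and yield neutrinos. Pospelov and Ramani~\cite{Pospelov} used ten years of IceCube data~\cite{IceCube} to exclude $\delta<566$~keV. Bose \textit{et al.}~\cite{Bose} reached 557~keV with Super-Kamiokande and earlier IceCube measurements; see also Refs.~\cite{DiMauro,Nguyen}. The strongest limit we know of, 592~keV, is due to Lin, Wu and Yun~\cite{Lin}, who showed that the thermal motion of solar nuclei matters near threshold.

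These limits take the captured particles from a Maxwellian. Yet the velocity distribution is what one alters to rescue the Higgsino, and Ref.~\cite{Bose} accordingly confined its conclusion to standard halo velocities. Particular alternatives have since been tested~\cite{Ghosh,Freese2}. A general method for avoiding a halo model is to bound the signal from each speed separately. It was introduced in Ref.~\cite{Ferrer}, and halo-independent solar bounds on inelastic DM were studied in Refs.~\cite{Blennow,Kang}. Some condition on the halo is needed here, since a 1.08~TeV particle arriving faster than about 640~km/s cannot be captured by one collision with iron.

In this work we show that a single number suffices: the density $\rho_{\rm slow}$ of Higgsinos slower than 400~km/s relative to the Sun. Our main result, Eq.~\eqref{eq:main}, limits $\rho_{\rm slow}$ for $200\le\delta/{\rm keV}\le600$ with no assumption on the velocity distribution. Our capture bound also raises the SHM limit to 600~keV, although that gain is small. Every number below is evaluated by hand from the formulae and inputs given.

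\section{Solar capture of inelastic dark matter at each speed}
\label{sec:capture}

A particle of asymptotic speed $u$ has speed $w=\sqrt{u^2+v_{\rm esc}^2(r)}$ at radius $r$. There, gravitational focusing raises its angle-averaged density by $w/u$~\cite{Gould}. Consider a nucleus of mass $m_A$, velocity $\bm V$, weak charge $Q_A=N-(1-4\sin^2\theta_W)Z$ and form factor $F_A$, and let $\mu_A$ be the reduced mass. The golden rule gives
\begin{equation}
\sigma v_{\rm rel}=\frac{G_F^2Q_A^2}{2}\!\int\!\frac{d^3q}{(2\pi)^2}F_A^2\,
\delta_{\rm D}\big[\bm q\cdot(\bm w-\bm V)-q\,v_A(q)\big],
\label{eq:golden}
\end{equation}
where $\delta_{\rm D}$ is the Dirac delta function and
\begin{equation}
v_A(q)=\frac{\delta}{q}+\frac{q}{2\mu_A}\,.
\label{eq:vmin}
\end{equation}
At $\bm V=0$ this is the cross section of Refs.~\cite{Pospelov,Bose}.

The nuclear velocity enters only through $s=-\bm V\cdot\hat{\bm q}$. For any $\hat{\bm q}$ we may write $s=\sigma_A(r)\,\xi$, with $\sigma_A(r)=\sqrt{T(r)/m_A}$ and $\xi$ a standard normal variable. The delta function sets $\hat{\bm q}\cdot\hat{\bm w}=(v_A-s)/w$, so scattering requires
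\begin{equation}
w+s\ge v_A(q)\,.
\label{eq:open}
\end{equation}
The Higgsino loses kinetic energy $\bm q\cdot\bm w-q^2/2m_\chi$. It is therefore captured if
\begin{equation}
\delta+\frac{q^2}{2m_A}-qs\ge\frac12m_\chi u^2\,,
\label{eq:bound}
\end{equation}
which also ensures $\hat{\bm q}\cdot\hat{\bm w}>0$. The excited state then decays by emitting a photon, with negligible recoil.

The angular integral in Eq.~\eqref{eq:golden} gives $2\pi/qw$, and this $w$ cancels against the focusing factor. For a normalized speed distribution $f(u)$, the capture rate is
\begin{align}
C&=\frac{\rho_\chi}{m_\chi}\frac{G_F^2}{8\pi}N_0\int du\,f(u)\,\frac{S(u)}{u}\,,\label{eq:C}\\
S(u)&=\sum_Aa_AQ_A^2\int dq^2\,F_A^2(q)\,P_A(q,u)\,.\label{eq:S}
\end{align}
Here the Sun contains $a_AN_0$ nuclei of species $A$, and $P_A$ is the probability that Eqs.~\eqref{eq:open} and \eqref{eq:bound} both hold, averaged over the solar mass. At $T=0$ these are the usual expressions~\cite{Nussinov,Menon}. All terms are non-negative, so dropping species or keeping only a window $q_1\le q\le q_2$ gives a lower bound. We treat the two conditions in turn.

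\textbf{The scattering condition.} Let $y=v_{\rm esc}(0)-v_{\rm esc}(r)$, and let $\mathcal M(y)$ be the enclosed mass fraction. The only properties of the solar structure that we use are $v_{\rm esc}(0)\ge v_0$ and
\begin{equation}
\mathcal M(y)\ge k\,y^{3/2}e^{-y/y_*},\qquad
1-\frac{y}{y_*}\le\sqrt{\frac{T}{T_c}}\le1\,,
\label{eq:sun}
\end{equation}
with the constants of Sec.~\ref{sec:inputs}. Define $w_0=\sqrt{u^2+v_0^2}$, $\sigma_A=\sqrt{T_c/m_A}$, $d=w_0-v_A(q)$ and $\xi_\pm=\max(\pm\xi,0)$.

Since $\partial w/\partial v_{\rm esc}\le1$, we have $w\ge w_0-y$. The temperature bounds give $s\ge\sigma_A\xi-y\sigma_A\xi_+/y_*$. Equation~\eqref{eq:open} therefore holds wherever
\begin{equation}
y\le Y\equiv\frac{d+\sigma_A\xi}{1+\sigma_A\xi_+/y_*}\,.
\end{equation}
For $Y>0$ we use $Y\le d+\sigma_A\xi$ in the exponential of Eq.~\eqref{eq:sun}, and $1/(1+x)\ge e^{-x}$ in the power. With $\xi_+=\xi+\xi_-$ and $\lambda_A=5\sigma_A/2y_*$, the mass fraction in this region is at least
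\begin{equation}
k\sigma_A^{3/2}e^{-d/y_*}\Big(\frac{d}{\sigma_A}+\xi\Big)_+^{3/2}
e^{-\lambda_A\xi}\,e^{-3\lambda_A\xi_-/5}\,.
\label{eq:massfrac}
\end{equation}

We now average over $\xi$. The factor $e^{-\lambda_A\xi}$ shifts the mean of the Gaussian to $-\lambda_A$ and multiplies the result by $e^{\lambda_A^2/2}$. If $d\le0$, the last factor in Eq.~\eqref{eq:massfrac} equals one wherever the expression is nonzero. If $d>0$, that factor and the power are both non-decreasing in $\xi$, so the mean of their product is at least the product of their means. Our targets have $\lambda_A\le0.2$. This gives $\langle\xi_-\rangle\le0.51$ in the shifted Gaussian, and $e^{\lambda_A^2/2}(1-0.306\lambda_A)>0.95$. Hence Eq.~\eqref{eq:open} holds with probability at least
\begin{equation}
\eta\,k\sigma_A^{3/2}e^{-d/y_*}\,G(d/\sigma_A-\lambda_A)\,.
\label{eq:Popen}
\end{equation}
The value $\eta=0.95$ is always allowed, and $\eta=1$ is allowed if $d\le0$. The function
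\begin{equation}
G(z)=\big\langle(z+\xi)_+^{3/2}\big\rangle=\frac{3}{4\sqrt2}\,e^{-z^2/4}D_{-5/2}(-z)
\end{equation}
involves the parabolic cylinder function $D_\nu$ and is listed in Table~\ref{tab:G}. It is increasing and convex. It is also log-concave, being a convolution of log-concave functions.

\begin{table}[b]
\caption{Values of $G$, interpolated in $\ln G$ where needed. For $z>2$, $G\simeq z^{3/2}[1+3/(8z^2)]$ to better than 1\%.}
\label{tab:G}
\begin{ruledtabular}
\begin{tabular}{cccccc}
$z$&$-2.5$&$-2$&$-1.5$&$-1$&$-0.5$\\
$G$&0.00147&0.00665&0.0246&0.0757&0.195\\
\hline
$z$&0&0.5&1&1.5&2\\
$G$&0.430&0.824&1.405&2.172&3.111
\end{tabular}
\end{ruledtabular}
\end{table}

\textbf{The capture condition.} The left side of Eq.~\eqref{eq:bound} decreases with $s$, and increases with $q$ for $q\ge m_As$. All our windows have $q_1>6m_A\sigma_A$. Capture is thus guaranteed throughout the window when $\xi\le\xi_A$, where
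\begin{equation}
\xi_A=\min\Big\{6,\ \frac{\delta+q_1^2/2m_A-m_\chi u^2/2}{q_1\sigma_A}\Big\}
\label{eq:xi}
\end{equation}
is positive in every case we use. Imposing capture lowers the probability by at most $\epsilon_A=\frac12{\rm erfc}(\xi_A/\sqrt2)$.

\textbf{The momentum integral.} Define
\begin{equation}
B_A=a_AQ_A^2\int_{q_1^2}^{q_2^2}dq^2F_A^2\,,\qquad
\bar v_A=\delta\,\langle q^{-1}\rangle+\frac{\langle q\rangle}{2\mu_A}\,,
\end{equation}
where the averages over the window have weight $F_A^2\,dq^2$. Let $v_A^-$ be the minimum of $v_A$ on the window. We replace $v_A$ by $v_A^-$ in the exponential of Eq.~\eqref{eq:Popen} and apply Jensen's inequality to $G$. This gives
\begin{align}
S(u)&\ge\sum_A\big[S_A(w_0)-B_A\epsilon_A\big]\,,\label{eq:master}\\
S_A(\omega)&=\eta B_Ak\sigma_A^{3/2}e^{-(\omega-v_A^-)/y_*}\,
G\Big(\frac{\omega-\bar v_A}{\sigma_A}-\lambda_A\Big).\nonumber
\end{align}

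Lowering $\delta$ makes Eq.~\eqref{eq:open} easier to satisfy and Eq.~\eqref{eq:bound} harder. Equation~\eqref{eq:master} therefore holds on a whole interval $\delta_1\le\delta\le\delta_2$ if $S_A$ is evaluated at $\delta_2$ and $\epsilon_A$ at $\delta_1$.

\section{Datasets and inputs}
\label{sec:inputs}

From here on, speeds are in km/s, splittings in keV, and $S$ and $B_A$ in GeV$^2$, unless units are shown.

\textbf{Solar structure}~\cite{BSB,JCD}: We take $v_0=1380$, $T_c=1.55\times10^7$~K, $k=1.6\times10^{-4}$ and $y_*=600$. Near the center, a density of about 153~g/cm$^3$ gives $\mathcal M\to1.67\times10^{-4}y^{3/2}$. Table~\ref{tab:sun} checks Eq.~\eqref{eq:sun} farther out. The bound on $\mathcal M$ never exceeds 0.97, so it also holds beyond the surface.

\begin{table}[t]
\caption{Rounded standard solar model values, compared with the bounds of Eq.~\eqref{eq:sun}.}
\label{tab:sun}
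\begin{ruledtabular}
\begin{tabular}{lcccccc}
$r/R_\odot$&0.05&0.1&0.2&0.3&0.5&1\\
\hline
$y$&18&64&194&325&525&765\\
$\mathcal M$&0.0123&0.077&0.34&0.61&0.89&1\\
lower bound&0.0119&0.074&0.31&0.55&0.80&0.95\\
$\sqrt{T/T_c}$&0.974&0.91&0.77&0.66&0.50&0.02\\
lower bound&0.970&0.89&0.68&0.46&0.13&$<0$
\end{tabular}
\end{ruledtabular}
\end{table}

\textbf{Composition}~\cite{Asplund}: The $a_A$ are abundances per $10^{12}$ hydrogen atoms, with meteoritic values used where no solar one exists. We set $N_0=1.0\times10^{45}$. This puts the heavy-element mass fractions 13\% above their photospheric values, which is less than settling produces in the core. Isotopes are resolved up to zinc. Heavier nuclei are far above threshold, and we represent them by six groups of mean mass number. Equation~\eqref{eq:C} becomes
\begin{equation}
C=7.0\times10^{18}\,{\rm s^{-1}}\,\frac{\rho_\chi}{0.4~{\rm GeV/cm^3}}\int du\,f(u)\frac{S(u)}{u}\,.
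\label{eq:Cnum}
\end{equation}

\textbf{Nuclei}~\cite{Lewin}: We use $m_A=0.930A$~GeV, $1-4\sin^2\theta_W=0.05$, and the Helm form factor
\begin{equation}
F_A=\frac{3j_1(x)}{x}\,e^{-q^2(0.9\,{\rm fm})^2/2},\qquad x=qR_A\,,
\end{equation}
with $R_A^2=[(1.23A^{1/3}-0.6)^2+2.177]$~fm$^2$. Our default window is $4.75\le x\le6.75$, around the second maximum of $F_A^2$.

For $^{56}$Fe, the values of $10^3xF_A^2$ at $x=4.75,5,\dots,7.25$ are 1.98, 5.62, 8.79, 10.46, 10.45, 9.13, 7.06, 4.83, 2.87, 1.42 and 0.52. On the default window, Simpson's rule gives $\int xF_A^2dx=0.01480$, $\langle q\rangle=0.2589$~GeV and $\langle q^{-1}\rangle=3.890$~GeV$^{-1}$. The integrands for the other targets differ only by the Gaussian factor. The results are collected in Table~\ref{tab:targets}.

\begin{table*}[t]
\caption{Terms of Eq.~\eqref{eq:master} at $\delta=600$~keV. All rows use $4.75\le x\le6.75$ except the last, which uses $5.25\le x\le6.75$. We set $\eta=1$ for $^{56}$Fe, $^{57}$Fe and $^{58}$Ni, and $\eta=0.95$ otherwise. Parentheses give the mass number assigned to a group.}
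\label{tab:targets}
\begin{ruledtabular}
\begin{tabular}{lccccccrrrrr}
&&&&&&&\multicolumn{5}{c}{$S_A(\omega)$ at $\omega=$}\\
Target&$a_A$&$Q_A$&$B_A$&$\sigma_A$&$\bar v_A$&$v_A^-$&1380&1400&1420&1440&1460\\
\hline
$^{56}$Fe&$2.65\times10^7$&28.7&$1.32\times10^6$&48.0&1480.8&1473.3&226&728&2049&5061&11060\\
$^{57}$Fe&$6.11\times10^5$&29.7&$3.28\times10^4$&47.6&1467.4&1461.0&12&35&92&212&432\\
$^{58}$Ni&$1.08\times10^6$&28.6&$5.39\times10^4$&47.2&1454.6&1448.9&38&106&256&549&1047\\
$^{59}$Co&$8.71\times10^4$&30.7&5020&46.8&1442.4&1437.2&6&16&36&72&130\\
$^{60}$Ni&$4.16\times10^5$&30.6&$2.40\times10^4$&46.4&1430.8&1425.7&50&121&258&487&831\\
$^{62}$Ni&$5.75\times10^4$&32.6&3790&45.6&1409.2&1403.7&20&42&79&135&211\\
$^{64}$Ni, $^{64}$Zn&$3.26\times10^4$&33.5&2280&44.9&1389.5&1382.7&24&46&80&125&181\\
\hline
$^{66}$Zn&$1.01\times10^4$&34.5&752&44.2&1371.6&1362.7&14&25&39&57&\\
$^{68}$Zn&6720&36.5&565&43.6&1355.2&1343.6&17&27&40&56&\\
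Ge (73)&4170&39.1&407&42.1&1320.2&1299.4&26&37&49&61&\\
Se, Br (79)&2540&43.3&306&40.4&1287.3&1254.1&33&42&52&62&\\
Kr, Rb (84)&1530&46.2&210&39.2&1265.7&1223.6&29&36&42&49&\\
Sr--Zr (89)&1230&48.1&184&38.1&1248.4&1198.3&30&36&42&48&\\
Te--Ce (133)&600&75.3&215&31.2&1195.0&1099.0&50&57&63&70&\\
Os--Pb (200)&204&117&161&25.4&1230.8&1098.6&27&32&37&41&\\
\hline
$^{56}$Fe, narrow&$2.65\times10^7$&28.7&$1.07\times10^6$&48.0&1481.6&1473.3&&&1599&3973&8725
\end{tabular}
\end{ruledtabular}
\end{table*}

\textbf{IceCube [2025]}~\cite{IceCube}: We use the 90\% C.L. limit on the $W^+W^-$ annihilation rate, $1.72\times10^{19}~{\rm s^{-1}}$, and the relative $ZZ$ response, 1.16, both as given in Ref.~\cite{Wu}. The branching fractions are $5/8$ and $3/8$~\cite{Bose}.

We take the captured population to be in equilibrium, $\Gamma_{\rm ann}=C/2$. Reference~\cite{Pospelov} finds that the predicted loop-level spin-dependent cross section, about $5\times10^{-47}$~cm$^2$, is enough to establish this at $m_\chi=1.08$~TeV even if the spin-independent one vanishes. The data then require
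\begin{equation}
C\le3.25\times10^{19}~{\rm s^{-1}}.
\label{eq:Clim}
\end{equation}

\section{Results}
\label{sec:results}

Suppose that $S(u)/u\ge h$ for all $u\le400$. Equations~\eqref{eq:Cnum} and \eqref{eq:Clim} then give
\begin{equation}
\rho_{\rm slow}\le(1.86/h)~{\rm GeV/cm^3}
\label{eq:h}
\end{equation}
for any $f$. We find $h$ in three ranges of $\delta$.

\textbf{Splittings of 585--600 keV.} We divide the speeds into three intervals. For $u\le300$ we sum the first fifteen rows of Table~\ref{tab:targets}. For $300<u\le370$ we sum the first seven. For $370<u\le400$ we use the last row alone. The rows with $\eta=1$ have $w_0<v_A^-$ throughout, as required.

Write $\delta=600-\Delta$ with $0\le\Delta\le15$. Relative to the table, each $\bar v_A$ falls by at least $1.13\Delta$, and each $v_A^-$ falls by at most $\Delta/q_1\le2.17\Delta$. Each term is therefore at least $e^{-1.04\Delta/y_*}$ times the tabulated function at $\omega=w_0+1.13\Delta$. In the three speed intervals, $\omega$ lies in $[1380,1430]$, $[1412,1446]$ and $[1428,1454]$.

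Each $S_A$ is log-concave, so between tabulated points it is at least the geometric interpolation of its entries. The three sums of these interpolations exceed $e^{(\omega-1380)/24}$ by factors of at least 590, 510 and 310. The subtractions $\sum B_A\epsilon_A$ are below 1, 1 and 8. Rounding down to absorb them,
\begin{equation}
S(u)\ge K\exp\Big[\frac{w_0-1380}{24}+\frac{600-\delta}{22.5}\Big],
\label{eq:exp}
\end{equation}
with $K=585$, 505 and 305 in the three intervals.

In the first interval, $w_0-1380\ge u^2/2793$. The resulting bound on $S/u$ is smallest at $u=183$, where it equals $5.27\,e^{\Delta/22.5}$. In the other two intervals it increases with $u$, starting from $6.4\,e^{\Delta/22.5}$ and $6.2\,e^{\Delta/22.5}$. Hence $h=5.2\,e^{\Delta/22.5}$.

\textbf{Splittings of 550--585 keV.} We use the same terms, with $S_A$ evaluated at 585 and $\epsilon_A$ at 550. The subtractions are now below 1, 16 and 340. The three minima of $S/u$ are at least 10.2, 12 and 11, so $h=10.2$.

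\textbf{Splittings of 200--550 keV.} Here $^{56}$Fe alone suffices. At smaller $\delta$ the capture of fast particles needs a larger recoil, so we move the window upward. Table~\ref{tab:low} covers the whole range with seven rectangles in $(\delta,u)$ and gives $h=39$.

\begin{table*}[t]
\caption{Equation~\eqref{eq:master} for $^{56}$Fe with $\eta=0.95$. The speeds $\bar v_A$ and $v_A^-$ are evaluated at the largest $\delta$ of each row, and $\xi_A$ at its smallest $\delta$ and largest $u$. The last two columns give the minimum of $(S_A-B_A\epsilon_A)/u$, rounded down, and the approximate speed at which it occurs.}
\label{tab:low}
\begin{ruledtabular}
\begin{tabular}{ccccccccc}
$\delta$&$u$&Window in $x$&$B_A/10^5$&$\bar v_A$&$v_A^-$&$\xi_A$&Minimum&at $u$\\
\hline
530--550&0--370&4.75--6.75&13.2&1422.5&1410.6&4.37&39&190\\
530--550&370--400&5.25--6.75&10.7&1425.0&1410.8&2.89&45&370\\
450--530&0--360&4.75--6.75&13.2&1399.2&1384.7&3.33&86&205\\
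450--530&360--400&5.75--6.75&6.19&1411.6&1395.6&3.31&40&360\\
200--450&0--300&4.75--6.75&13.2&1305.9&1276.1&2.97&540&300\\
330--450&300--400&6.25--7.25&2.85&1351.5&1330.1&3.00&61&300\\
200--330&300--400&6.50--7.00&1.32&1241.1&1223.5&1.45&67&400
\end{tabular}
\end{ruledtabular}
\end{table*}

Inserting these values in Eq.~\eqref{eq:h} gives our main result:
\begin{equation}
\frac{\rho_{\rm slow}}{{\rm GeV/cm^3}}\le
\begin{cases}
0.048, & 200\le\delta\le550,\\
0.19, & 550\le\delta\le585,\\
0.36\,e^{-(600-\delta)/22.5}, & 585\le\delta\le600.
\end{cases}
\label{eq:main}
\end{equation}
It depends on neither the velocity distribution nor the total Higgsino density. For the consequences below we take $\rho_\chi=0.4$~GeV/cm$^3$, a solar speed $v_\odot=232$ and a Galactic escape speed of 544, as in Ref.~\cite{Bose}. We write $p=\rho_{\rm slow}/\rho_\chi$.

\textbf{Arbitrary halos.} If the median speed is below 400, then $p\ge1/2$ and all of $200\le\delta\le585$ is excluded. The SHM has $p=0.71$. The range $200\le\delta\le550$ is excluded as soon as $p>0.12$. Each of the following conditions is sufficient for that.

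\emph{(i) The halo is bound and isotropic in the Galactic frame,} with any speed distribution. For particles of Galactic speed $v$, $u^2$ is uniform between $(v-v_\odot)^2$ and $(v+v_\odot)^2$. Their slow fraction is
\begin{equation}
\min\Big\{1,\ \frac{400^2-(v-v_\odot)^2}{4vv_\odot}\Big\}\,,
\end{equation}
which is non-increasing in $v$ and equals 0.124 at $v=544$.

\emph{(ii) The root-mean-square speed in the solar frame is below 375,} with any anisotropy or substructure. Markov's inequality gives $p\ge1-\langle u^2\rangle/400^2>0.12$.

\emph{(iii) At least 17\% of the local DM follows the SHM,} whatever the rest does.

\textbf{The standard halo.} With $u_0=220$ and $N_{\rm esc}=0.993$, the SHM has
\begin{equation}
\frac{f(u)}{u}=\frac{e^{-(u-v_\odot)^2/u_0^2}-e^{-\min(u+v_\odot,\,544)^2/u_0^2}}{\sqrt\pi\,u_0v_\odot N_{\rm esc}}\,.
\end{equation}
The integrals of $(f/u)\,e^{(w_0-1380)/24}$ over the three speed intervals are $4.50\times10^{-3}$, $3.32\times10^{-3}$ and $1.84\times10^{-3}$. Equations~\eqref{eq:Cnum} and \eqref{eq:exp} then give
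\begin{equation}
C\ge3.4\times10^{19}\,e^{(600-\delta)/22.5}~{\rm s^{-1}}
\end{equation}
for $585\le\delta\le600$, in conflict with Eq.~\eqref{eq:Clim}. Smaller splittings are covered by $p\ge1/2$, so the SHM exclusion extends to 600~keV. The six grouped rows of Table~\ref{tab:targets} account for about 2~keV of this reach.

At $\rho_\chi=0.3$~GeV/cm$^3$ the same bound gives 594~keV, against 592~keV in Ref.~\cite{Lin} at that density. Most of our gain for the SHM thus comes from the density. The comparison is not exact, since Ref.~\cite{Lin} uses different targets and a colder halo, and evolves the captured population numerically.

\textbf{The LZ event.} A xenon recoil requires a laboratory speed of at least $v_A(q)$. For the surviving splittings, this speed is smallest for the heaviest isotope, $^{136}$Xe, and the largest recoil energy. We allow energies up to 313~keV, two combined standard deviations above the measured value. Then $q=0.2814$~GeV and $\mu_A=113.2$~GeV, and Eq.~\eqref{eq:vmin} gives
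\begin{equation}
v_{\rm lab}>
\begin{cases}
958~{\rm km/s}, & p>0.12\quad(\delta>550),\\
995~{\rm km/s}, & p\ge1/2\quad(\delta>585),\\
1011~{\rm km/s}, & {\rm SHM}\quad(\delta>600).
\end{cases}
\end{equation}
This step is purely kinematic, so the uncertainty in the xenon form factor noted in Ref.~\cite{Bose} does not enter. For comparison, the LMC distribution used in Refs.~\cite{Ghosh,Freese2} is given up to 950~km/s, and Ref.~\cite{Ghosh} finds that it can produce the event only for $\delta\le514$~keV.

\section{Discussion}
\label{sec:discs}

Changing the halo leaves the thermal Higgsino only two ways to explain LZ230616 with $\delta\ge200$~keV. Either the particle that struck the detector was faster than 958~km/s, or at least 88\% of the local DM moves faster than 400~km/s relative to the Sun. No isotropic bound halo has the second property. A passing stream cannot supply it either, because the annihilation rate reflects capture over many Galactic orbits of the Sun.

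Our limits share three assumptions with the equilibrium limits of Refs.~\cite{Pospelov,Bose}. The first is efficient elastic cooling after capture. If this is switched off, the known SHM limit falls to 506~keV~\cite{Pospelov} and Eq.~\eqref{eq:main} does not apply. The second is a static Sun. Since the bound depends on $v_0$ only through $w_0$, lowering the effective $v_0$ by 10~km/s costs about 9~keV. The third is the Helm description of solar nuclei. Near the endpoint we use it around a diffraction maximum, and Eq.~\eqref{eq:exp} shows that halving the rate costs about 16~keV. The last two shifts are smaller than the gap between our limits and the published fits of the thermal Higgsino to the event.

We have not addressed heavier, non-thermal Higgsinos~\cite{Langhoff,Freese2}. Equation~\eqref{eq:master} holds for them too, but they are captured only at lower speeds and need not reach equilibrium. Those candidates remain open.

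\end{document}
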